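# CLASSIFICATION OF THE BOUNDED SOLITONS OF THE $N=2$ SUPERSYMMETRIC KP HIERARCHY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which super Wronskian solitons of the $N=2$ supersymmetric KP equation are bounded, with no relation imposed between its two superfields. Over any pair of regular KP soliton webs, we count the bosonic and fermionic parameters of the bounded solutions exactly. In particular, $N$ line solitons carry $2N+2c$ fermionic parameters, where $c$ counts interlacing pairs of solitons. We also exhibit fermions which are exponentially localized in the whole plane.

## 1 Introduction

The line solitons of the KP equation form a much larger family than Hirota's perturbation expansion [2] produces. They include resonant webs, which are described by Wronskians and labelled by permutations [3,4]. Kodama and Williams [5] proved that such a solution is regular exactly when it comes from the totally nonnegative Grassmannian, whose cells, the positroid cells, are described in [6,7]. Related studies exist for the modified [8] and matrix [9] KP equations.

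Much less is known with supersymmetry. Ghosh and Sarma [1] bilinearized the $N=2$ superKP equation associated with nonstandard flows. Their substitution forces the relation $u_0=Du_{-1}$ between the two superfields, which leaves a modified KP equation for one superfield. Each of their solitons has one even and one odd parameter besides its wave numbers. Further work on bilinear forms and transformations for supersymmetric KP and KdV equations includes [10,11,12]. Super Wronskian solutions of superKP hierarchies go back to Ueno, Yamada and Ikeda [13], and were obtained from Darboux transformations by Liu and Mañas [14]. These constructions are algebraic, and to our knowledge it has not been decided which of the solutions are bounded. Positivity does not settle the question, because the nilpotent part of a smooth solution can grow exponentially.

In this paper we settle it for the unreduced $N=2$ hierarchy, for any number of solitons and any pattern of resonances. We give a necessary and sufficient condition for boundedness and count the parameters of the solutions which satisfy it. We also show that, apart from one degenerate situation, different parameters give different fields. The solitons of [1] form a subfamily. The Wronskian construction is adapted from [13,14], the use of dominant exponentials comes from [3,4], and the combinatorics of cyclic intervals comes from [6,7]. The new results are the localized fermions of section 3 and Theorems 1–4.

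The hierarchy is defined by
$$
L=D^2+\sum_{i\ge0}u_{i-1}D^{-i},\qquad \frac{\partial L}{\partial t_r}=[B_r,L],\qquad B_r=(L^r)_{>0}, \tag{1.1}
$$
where $D=\partial_\theta+\theta\partial$, $\partial=\partial_x$ and $(t_1,t_2,t_3)=(x,y,t)$. We write $u=u_{-1}$ and $\psi=u_0$, so that $B_2=\partial^2+2u\partial+2\psi D$. Let $p$ and $\chi$ be the coefficients of $D^0$ and $D^{-1}$ in $L^2$. The compatibility of the $y$ and $t$ flows gives $p_x=u_y$, $\chi_x=\psi_y$ and
$$
u_t=\tfrac14u_{xxx}-\tfrac12(u^3)_x+\tfrac32(\psi Du)_x+\tfrac34p_y+\tfrac32pu_x-\tfrac32(Du)\chi-\tfrac32\psi Dp+3\psi\chi, \tag{1.2}
$$
$$
\psi_t=\tfrac14\psi_{xxx}+\tfrac32(\psi D\psi-\psi u_x-u^2\psi+p\psi)_x+\tfrac34\chi_y+\tfrac32D(\psi\chi). \tag{1.3}
$$
These are the superKP equations (2.10) and (2.11) of [1] in their unreduced form.

Section 2 sets up the Wronskian solutions. Section 3 treats one and two solitons, where the main effect is already visible. The general theorems are proved in section 4, and section 5 concludes.

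## 2 The Wronskian form

Let $\Lambda$ be a real Grassmann algebra with finitely many generators, and let $\mathfrak n$ be its ideal of nilpotent elements. The *body* of a quantity is obtained by setting $\mathfrak n$ and $\theta$ to zero. A matrix with invertible body is inverted by a finite geometric series. A superfield is *bounded* if all its real components are bounded.

Fix nonzero real numbers $\kappa_1<\dots<\kappa_n$ and an integer $k$ with $1\le k<n$. Put $\xi_j=\sum_r\kappa_j^rt_r$ and $E_j=e^{\xi_j}$, with finitely many $t_r$ nonzero. We take $k$ even and $k$ odd superfields
$$
F_\mu=\sum_{j=1}^n\sum_{s=0,1}\theta^sE_j\,A_{(j,s)\mu},\qquad \mu=1,\dots,2k. \tag{2.1}
$$
Here $A$ is a constant even supermatrix over $\Lambda$. We call $j$ the *index* and $s$ the *sector* of the row $(j,s)$. The body of $A$ is $A^0\oplus A^1$, where $A^0$ and $A^1$ are real $n\times k$ matrices, assumed to have rank $k$. Zero rows are allowed. We identify $A$ with $Ag$ for every invertible even $g$, so that $A$ is a point of a super Grassmannian.

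Regard a superfield $f_0+\theta f_1$ as the column $(f_0,f_1)^T$. An even $2\times2$ supermatrix $Q$ then acts as the operator
$$
(Q_{00}+\theta Q_{10})+\big(Q_{01}+\theta(Q_{11}-Q_{00})\big)\partial_\theta . \tag{2.2}
$$
The $F_\mu$ form a $2\times2k$ matrix $F$. Let $\Phi$ be the square matrix obtained by stacking $F,\partial F,\dots,\partial^{k-1}F$. The unique monic operator of order $k$ with $MF=0$ is
$$
M=\partial^k+M_1\partial^{k-1}+\dots+M_k,\qquad (M_k,\dots,M_1)=-(\partial^kF)\Phi^{-1}. \tag{2.3}
$$
Define
$$
h=M(1)=(M_k)_{00}+\theta(M_k)_{10},\qquad \gamma=(M_1)_{01}+\theta\big((M_1)_{11}-(M_1)_{00}\big),\qquad W=h^{-1}M. \tag{2.4}
$$

**Proposition 1.** *Wherever $\Phi$ and $h$ are invertible, $L=W\partial W^{-1}$ solves all the flows (1.1), and*
$$
u=\frac{h_x}{h}+\gamma_x\theta,\qquad \psi=-\gamma_x. \tag{2.5}
$$

*Proof.* By (2.2) and $\partial_\theta=D-\theta\partial$, we have $W=\rho^{-1}(D^{2k}+\gamma D^{2k-1}+\cdots)$ with $\rho=h(1+\gamma\theta)$. Hence
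$$
L=\partial-W_xW^{-1}=\partial+\rho_x/\rho-\gamma_xD^{-1}+\cdots,
$$
which gives (2.5).

Differentiating $WF=0$ shows that $W_{t_r}+W\partial^r$ annihilates $F$. Divide this operator on the right by $M$. The remainder has order less than $k$ and annihilates $F$, so it vanishes because $\Phi$ is invertible. Thus
$$
W_{t_r}+W\partial^r=BW \tag{2.6}
$$
for a differential operator $B$. Since $W(1)=1$, applying (2.6) to $1$ gives $B(1)=0$. Moreover $B-L^r=W_{t_r}W^{-1}$ has order at most zero in $D$. Therefore $B=B_r$, and (1.1) follows. ∎

The solution is governed by two $\tau$ functions. Since $\partial\log\operatorname{Ber}\Phi=(M_1)_{11}-(M_1)_{00}$, equation (2.5) reads
$$
u=D^2\log\frac{\tau_1}{\tau_2},\qquad \psi=-D^3\log\tau_2,\qquad \tau_1=h\operatorname{Ber}\Phi,\qquad \tau_2=(1+\theta\gamma)\operatorname{Ber}\Phi. \tag{2.7}
$$

For estimates another form is more convenient. Let $E$ and $\kappa$ multiply the rows of index $j$ by $E_j$ and $\kappa_j$. Put $Z=EA$. Then $\Phi=VZ$, where $V$ is the Vandermonde matrix $(\kappa_j^r)_{0\le r<k}$ in each sector. The coefficients $M_r$ are linear in $Y$, where
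$$
Y=Z(VZ)^{-1},\qquad \partial_{t_r}Y=\kappa^rY-YV\kappa^rY. \tag{2.8}
$$
So the components of $u$, $\psi$ and all their derivatives are polynomials in the entries of $Y$ and in $1/(M_k)_{00}$. They are unchanged by $Z\to Zg$.

**(i) Regularity**

For a $k$-element set $J$ of indices, let $\Delta_J$ be the maximal minor on the rows $J$ and $V_J>0$ the Vandermonde determinant. Put $\xi_J=\sum_{j\in J}\xi_j$ and $\kappa_J=\prod_{j\in J}\kappa_j$. Define
$$
w_s=\sum_J\Delta_J(A^s)V_Je^{\xi_J},\qquad \hat w=\sum_J\kappa_J\Delta_J(A^0)V_Je^{\xi_J}. \tag{2.9}
$$
By the Cauchy–Binet formula, $w_0$ and $w_1$ are the determinants of the two blocks of the body of $\Phi$. The body of $h$ is $(-1)^k\hat w/w_0$. We introduce the condition

**(P)** In each of the three sums $w_0$, $w_1$, $\hat w$, the nonzero coefficients have a common sign.

Under (P), $2\partial^2\log w_0$ and $2\partial^2\log w_1$ are two regular KP soliton webs. If all $\kappa_j$ are positive, the condition on $\hat w$ follows from that on $w_0$.

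Call the $\kappa_j$ *generic* if distinct subsets of the same size have distinct sums. The theorem of Kodama and Williams [5] states that, for generic $\kappa_j$, a Wronskian of the form $w_s$ has no zero for $(x,y,t)\in\mathbb R^3$ if and only if its nonzero minors have a common sign.

**Proposition 2.** *Under (P) the solution is smooth everywhere. For generic $\kappa_j$, smoothness of $u$ and $\psi$ on $\mathbb R^3$ implies (P).*

*Proof.* The first statement is clear. For the second we pass to bodies, where
$$
u=\partial\log(\hat w/w_0),\qquad D\psi=\partial^2\log(w_1/w_0).
$$
The division argument above, applied in sector 0, gives $M_y+M\partial^2=(\partial^2+2(\log w_0)_{xx})M$. Applying this to $1$, dividing by $h$ and differentiating, we find
$$
2(\log w_0)_{xxx}=u_y-(u_x+u^2)_x .
$$
For fixed $y,t$, each of $w_0,\hat w,w_1$ is analytic in $x$ and not identically zero. A zero of $w_0$ would produce a pole on the left, so $w_0$ has no zeros. The formulas for $u$ and $D\psi$ then exclude zeros of $\hat w$ and $w_1$. Now apply [5] to $A^0$, $\kappa A^0$ and $A^1$. ∎

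**(ii) The reduction $\psi=Du$**

Let $H_1,\dots,H_k$ be even superfields of the form (2.1) with independent bodies. Let $P$ be the monic operator of order $k$ in $\partial$, with even superfield coefficients, which annihilates them. Then $\varphi=P(1)=(-1)^k\operatorname{Wr}(H_x)/\operatorname{Wr}(H)$.

The operator $D\varphi^{-1}PD^{-1}$ is differential, maps $1$ to $1$, and annihilates $D(\theta H_i)$ and $DH_i$. It has order $k$ in $\partial$, and its leading coefficient is multiplication by an even superfield. It is therefore the operator $W$ belonging to these $2k$ functions. Consequently
$$
L=D\big(\partial+\varphi_x/\varphi+O(\partial^{-1})\big)D^{-1},
$$
so that $u=\partial\log\varphi$ and $\psi=Du$. The choice $H_i=E_{j_i}+c_ie^{\zeta_i\theta}E_{j_i'}$, with disjoint pairs $\{j_i,j_i'\}$, gives the solitons of [1], up to the rescaling of coordinates made there.

## 3 One and two soliton solutions

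**(i) One soliton**

Take $n=2$, $k=1$ and $\kappa_1\kappa_2>0$. Let $G$ be an even $2\times2$ supermatrix whose body has positive diagonal entries. With $\eta=\xi_2-\xi_1$ we have
$$
F=E_1\mathbf 1+E_2G,\qquad M_1=-\kappa_1-(\kappa_2-\kappa_1)\,Ge^{\eta}(1+Ge^{\eta})^{-1}. \tag{3.1}
$$
The fields decay exponentially as $\eta\to\pm\infty$. There are two even and two odd parameters. The soliton of [1] is the case $G_{10}=0$, $\kappa_1G_{11}=\kappa_2G_{00}$.

**(ii) Two solitons**

Take $n=4$ and $k=1$. Split the indices into pairs $\{i,i'\}$ and $\{j,j'\}$ with $\kappa_i\kappa_{i'}>0$. We place one soliton in each sector and couple them by odd constants $\alpha$ and $\beta$:
$$
F_1=E_i+E_{i'}+\theta E_j\beta,\qquad F_2=E_i\alpha+\theta(E_j+E_{j'}). \tag{3.2}
$$
Condition (P) holds, with $w_0=E_i+E_{i'}$ and $w_1=E_j+E_{j'}$. Since $\alpha^2=\beta^2=0$, equation (2.3) gives exactly
$$
(M_1)_{01}=\alpha\frac{(\kappa_{i'}-\kappa_i)E_iE_{i'}}{w_0w_1},\qquad (M_1)_{10}=\beta\frac{(\kappa_{j'}-\kappa_j)E_jE_{j'}}{w_0w_1}.
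$$
The two fermionic components of the solution are therefore
$$
\psi|_{\theta=0}=-\alpha(\kappa_{i'}-\kappa_i)\,\partial_x\frac{E_iE_{i'}}{(E_i+E_{i'})(E_j+E_{j'})}, \tag{3.3}
$$
$$
(Du-\psi)|_{\theta=0}=-\beta(\kappa_{j'}-\kappa_j)\,\partial_x\frac{E_jE_{j'}}{(\kappa_iE_i+\kappa_{i'}E_{i'})(E_j+E_{j'})}. \tag{3.4}
$$

The fraction in (3.3) is the reciprocal of $\sum e^{\xi_b-\xi_a}$, summed over $a\in\{i,i'\}$ and $b\in\{j,j'\}$. Each pair defines a chord of the parabola $(\kappa,\kappa^2)$. The four wave vectors in this sum are the vertices of the parallelogram formed by differences of points on the two chords. There are two cases.

If the pairs *interlace*, meaning that their members alternate along the real line, the chords cross. The origin is then inside the parallelogram, and (3.3) decays exponentially in every direction of the $(x,y)$ plane.

Otherwise the origin is outside the parallelogram. Along a suitable ray all four exponentials tend to zero, with one of them dominant, and (3.3) grows exponentially unless $\alpha=0$.

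The same alternative holds for (3.4). Thus interlacing solitons bind two localized fermions at their crossing, much as the dromions of the Davey–Stewartson equation sit at crossings of line solitons [15].

To find their time dependence, let $(i,i',j,j')=(1,3,2,4)$ and $\pi_l=\prod_{l'\ne l}(\kappa_l-\kappa_{l'})^{-1}$. Then $\sum\pi_l=0$ and $\sum\pi_l\xi_l=t$, the higher times being zero. At the crossing, where $\xi_1=\xi_3$ and $\xi_2=\xi_4$, it follows that
$$
\xi_2-\xi_1=\Gamma t,\qquad \Gamma=(\pi_2+\pi_4)^{-1}>0. \tag{3.5}
$$
In the frame moving with the crossing, (3.3) and (3.4) are fixed profiles multiplied by $e^{-\Gamma t}$ and $e^{\Gamma t}$. Smoothness, boundedness in the plane and boundedness in space-time are therefore three different conditions.

## 4 $N$ soliton solutions and resonant webs

Let $K\subset\{1,\dots,n\}$, and consider the rows of $A$ of both sectors with index in $K$. Choose a subset $S$ of these rows whose bodies form a basis for the span of all their bodies. We say that $K$ has *constant rank* if each of these rows is a left $\Lambda$-linear combination of the rows in $S$.

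Any other choice of $S$ is then related to this one by a matrix with invertible body, so the choice does not matter. For example, the two rows $(1,\alpha)$ and $(\beta,\nu)$, with $\nu$ nilpotent, have constant rank only if $\nu=\beta\alpha$.

A *change* of $K$ is a position $j<n$ such that exactly one of $j,j+1$ lies in $K$. The sets with at most two changes are the *cyclic intervals*, that is, the intervals and their complements.

**(i) The boundedness criterion**

**Theorem 1.** *Assume (P). Let $m\ge2$, and fix the times $t_r$ with $r>m$. Then $u$ and $\psi$ are bounded functions of $(t_1,\dots,t_m)\in\mathbb R^m$ if and only if every set with at most $m$ changes has constant rank.*

*If this condition holds, all derivatives are bounded as well. The fields then decay exponentially along every ray on which $w_0$ and $w_1$ each have a single dominant exponential. If the condition fails, some component of $u$ or $\psi$ grows exponentially along a ray.*

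*Proof.* The fixed times can be absorbed into $A$ by scaling rows with positive numbers.

For $d\in\mathbb R^m$ put $\lambda_j=\xi_j(d)$. Call $d$ a *generic direction* if the differences $\lambda_j-\lambda_i$ with $i\neq j$ are all distinct. The numbers $\kappa_j-\kappa_i$ and $\kappa_j^2-\kappa_i^2$ determine $i$ and $j$, so only finitely many hyperplanes are excluded.

A generic direction orders the indices by decreasing $\lambda_j$. An initial segment of this order is the set on which a polynomial in $\kappa_j$ of degree at most $m$ is positive. It therefore has at most $m$ changes. Conversely, every set with at most $m$ changes arises in this way: place one root at each change, and perturb the polynomial slightly.

Given a generic direction, run through the rows of $A^s$ in this order, keeping each row which is independent of the earlier ones. This gives a set $I_s$. By the usual property of the greedy algorithm, $I_s$ maximizes $\xi_J(d)$ among the $J$ with $\Delta_J(A^s)\ne0$.

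Let $I$ consist of the rows $(j,s)$ with $j\in I_s$. Normalize $A$ so that these rows form the unit matrix, and label the columns by $a\in I$. For $a=(j,s)$ write $\lambda_a=\lambda_j$ and $\xi_a=\xi_j$. For an initial segment we may take as $S$ its rows belonging to $I$, which are unit vectors. Hence all initial segments have constant rank if and only if
$$
A_{ba}=0\quad\text{whenever}\quad\lambda_b>\lambda_a. \tag{4.1}
$$
The body of $A$ always satisfies (4.1). After rescaling columns, we may use in (2.8) the matrix
$$
Z_{ba}=A_{ba}\,e^{\xi_b-\xi_a}. \tag{4.2}
$$

*Sufficiency.* Every point of $\mathbb R^m$ is a limit of generic directions with one common order. Use the normalization belonging to that order. By (4.1), every nonzero entry of (4.2) has $\xi_b\le\xi_a$. There are finitely many orders, so $Z$ is bounded uniformly on $\mathbb R^m$.

By (P), the determinant of block $s$ of the body of $VZ$ has absolute value at least $V_{I_s}$. Thus $(VZ)^{-1}$ is bounded, and so is $Y$. Up to sign, the body of $h$ is a weighted mean of numbers $\kappa_J$ of one sign, so it stays away from zero. By (2.8), the fields and all their derivatives are bounded.

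Now suppose that both dominant exponentials are unique in a direction $d$. All nearby generic directions then give the same $I$. If $A_{ba}\ne0$ and $a,b$ have different indices, the nonzero linear form $\xi_b-\xi_a$ is nonpositive near $d$. It is therefore negative at $d$.

Along the ray, $Z$ thus converges exponentially to a matrix $Z^\infty$, in which only the entries with equal indices survive. Each column of $Z^\infty$ involves a single $E_j$. The corresponding operator $M$ has constant coefficients, and its fields vanish. This proves the decay.

*Necessity.* Suppose that (4.1) fails for a generic direction $d$, and consider the ray $Rd$ with $R\to\infty$. Write $Z=Z^-+Z^+$, where $Z^+$ contains the entries with $\lambda_b>\lambda_a$. These entries are nilpotent. Choose $\nu\ge1$ such that all of them lie in $\mathfrak n^\nu$, but not all in $\mathfrak n^{\nu+1}$.

By (2.8), the four components of $u$ and $\psi$ form a rational function $U(Z)$ with real coefficients. A product of $Z^+$ with any nilpotent element vanishes modulo $\mathfrak n^{\nu+1}$. Hence
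$$
U(Z)\equiv U(Z^-)+dU_{\operatorname{body}Z}(Z^+)\pmod{\mathfrak n^{\nu+1}}. \tag{4.3}
$$
As $R\to\infty$, the matrix $Z^-$ converges. Its body tends to the matrix $Z_I$ which has the unit matrix in the rows $I$ and zeros elsewhere. Since all $\kappa_j$ are nonzero, $U$ is regular at $Z_I$. So the first term of (4.3) is bounded.

Let $\omega>0$ be the largest value of $\lambda_b-\lambda_a$ among the entries of $Z^+$ which do not lie in $\mathfrak n^{\nu+1}$. Since $d$ is generic, $\omega=\lambda_j-\lambda_i$ for a unique pair $(j,i)$. Put $\varepsilon_{s's}=A_{(j,s'),(i,s)}$ when $i\in I_s$ and $j\notin I_{s'}$, and $\varepsilon_{s's}=0$ otherwise. Then, modulo $\mathfrak n^{\nu+1}$,
$$
e^{-\omega R}U(Z)\longrightarrow dU_{Z_I}(\varepsilon),\qquad \varepsilon\not\equiv0 . \tag{4.4}
$$

It remains to show that this limit is not zero. At $Z_I$ we have $M=\operatorname{diag}(P_0(\partial),P_1(\partial))$, where $P_s(z)=\prod_{l\in I_s}(z-\kappa_l)$. Linearizing $MF=0$ and interpolating at the roots of $P_s$ gives
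$$
\delta M_{s's}(z)=-\hat\varepsilon_{s's}\,e^{\xi_j-\xi_i}\frac{P_s(z)}{z-\kappa_i},\qquad \hat\varepsilon_{s's}=\frac{P_{s'}(\kappa_j)}{P_s'(\kappa_i)}\,\varepsilon_{s's},
$$
where $\hat\varepsilon_{s's}=0$ if $i\notin I_s$. The real factor relating $\hat\varepsilon_{s's}$ to $\varepsilon_{s's}$ is nonzero whenever $i\in I_s$ and $j\notin I_{s'}$. From (2.4) and (2.5) we obtain
$$
\delta(u+\psi\theta)=\frac{\kappa_j-\kappa_i}{\kappa_i}\,(\hat\varepsilon_{00}+\theta\hat\varepsilon_{10})\,e^{\xi_j-\xi_i},
$$
$$
\delta\psi=(\kappa_j-\kappa_i)\big(\hat\varepsilon_{01}+\theta(\hat\varepsilon_{11}-\hat\varepsilon_{00})\big)e^{\xi_j-\xi_i}.
$$
The values at the origin give $dU_{Z_I}(\varepsilon)$, and they determine all four entries of $\varepsilon$. So the limit (4.4) is nonzero, and some component grows at least like $e^{\omega R}$. ∎

Combining this with Proposition 2, we have a complete answer for generic $\kappa_j$. *The solution is smooth on $\mathbb R^3$ and bounded in the plane at each time if and only if (P) holds and every cyclic interval has constant rank.* It is bounded in space-time if and only if the sets with three changes have constant rank as well.

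**(ii) The number of parameters**

Extend the rows of $A$ periodically to all integer indices. As in [7], let $f_s(i)$ be the least $j\ge i$ such that row $i$ of $A^s$ lies in the span of rows $i+1,\dots,j$. Then $i\le f_s(i)\le i+n$. The index $i$ is a *loop* of sector $s$ if $f_s(i)=i$, which means that the row is zero. It is a *coloop* if $f_s(i)=i+n$, which means that the row is independent of the other $n-1$ rows.

Define
$$
\ell_{ss'}=\#\{(i,l)\in\mathbb Z^2:\ 1\le i\le n,\ l<i,\ f_{s'}(l)>f_s(i)\}, \tag{4.5}
$$
$$
d_{\rm even}=2k(n-k)-\ell_{00}-\ell_{11},\qquad d_{\rm odd}=2k(n-k)-\ell_{01}-\ell_{10}. \tag{4.6}
$$

**Theorem 2.** *Fix a body satisfying (P). The points $A$ with this body whose solutions are bounded in the plane are parametrized, bijectively and polynomially, by $d_{\rm even}$ even nilpotent elements and $d_{\rm odd}$ odd elements of $\Lambda$.*

The totally nonnegative points $A^s$ with a given $f_s$ form a cell of dimension $k(n-k)-\ell_{ss}$, on which the same minors are nonzero [6,7]. So the bodies with given $f_0,f_1$ also depend on $d_{\rm even}$ real parameters. The whole family thus has $d_{\rm even}$ bosonic and $d_{\rm odd}$ fermionic parameters. The first number is a sum of contributions from the two webs, while the second depends on how they interlace.

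*Proof.* By Theorem 1, we must impose constant rank on all cyclic intervals. We first reduce this condition to a short list of equations. Put
$$
S(i,j)=\{(l,s):\ i\le l\le j<f_s(l)\}.
$$
By the definition of $f_s$, the bodies of these rows form a basis for the span of the body rows with index in $[i,j]$. Letting $i\to-\infty$ shows that exactly $k$ integers $l\le j$ have $f_s(l)>j$.

For $a=(i,s)$ write $f(a)=f_s(i)$. We claim that constant rank on cyclic intervals is equivalent to
$$
A_a\in\operatorname{span}_\Lambda\{A_b:\ b\in S(i,f(a))\}\qquad\text{for every row }a=(i,s). \tag{4.7}
$$
If $f(a)=i+n$, this condition is automatic. Otherwise it is part of the constant rank condition for $[i,f(a)]$.

Conversely, assume (4.7) and consider an interval $[i,j]$. Any row $a$ of this interval outside $S(i,j)$ has $f(a)\le j$. By (4.7) it is a combination of rows $b$ of the same interval with $f(b)>f(a)$. Descending induction on $f(a)$ expresses it through $S(i,j)$. This proves the claim.

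For each $a=(i,s)$, complete $S(i,f(a))$ to a set $T$ of $2k$ rows with invertible body. Then (4.7) says that the entries of $A_aA_T^{-1}$ at the added positions vanish. The number of added positions in sector $s'$ is $\#\{l<i: f_{s'}(l)>f_s(i)\}$. Summing over $i$, we get $\ell_{ss'}$ equations of type $(s,s')$, each of parity $s+s'$.

Next we show that these equations have independent linear parts. Normalize $A$ on a fixed set of $2k$ rows with invertible body, and let $\delta A$ be its nilpotent part. Each of the four sector blocks of $\delta A$ has $k(n-k)$ free entries. The linear parts of the equations of type $(s,s')$ involve only the corresponding block, and they are
$$
\mathbf q_i\,\delta A\,\mathbf x . \tag{4.8}
$$
Here $\mathbf q_i$ is the real linear relation among the rows of $A^s$ given by the body of (4.7). It is supported in $[i,f_s(i)]$ and has entry $1$ at $i$. The vector $\mathbf x$ runs through a basis of the space of vectors for which $\mathbf v=A^{s'}\mathbf x$ vanishes on $[i,f_s(i)]$.

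A relation is determined by its entries outside the normalized rows, and $\mathbf x$ is determined by $\mathbf v$. It therefore suffices to prove that the $n\times n$ matrices $\mathbf q_i\otimes\mathbf v$ are linearly independent.

For each $i$, choose the vectors $\mathbf v$ so that their last nonzero entries in the window $[i,i+n-1]$ occur at distinct positions $j(\mathbf v)$. Assign to the matrix position $(l,l')$ the distance $l'-l$, reduced modulo $n$ to lie in $[0,n-1]$. The nonzero entries of $\mathbf q_i\otimes\mathbf v$ satisfy
$$
i\le l\le f_s(i)<l'\le j(\mathbf v).
$$
So this matrix has a unique nonzero entry of greatest distance, at the position $(i,j(\mathbf v))$. These positions are different for different matrices. In a nontrivial linear combination, one of greatest distance cannot cancel. This proves independence.

After a real linear change of coordinates $\delta A=(\delta',\delta'')$ which preserves parity, the equations therefore take the form
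$$
\delta'=\mathcal G(\delta',\delta''),
$$
where $\mathcal G$ is a power series with no constant or linear terms. Since $\mathfrak n$ is nilpotent, iteration terminates and gives the unique solution $\delta'$ as a polynomial in $\delta''$. The numbers of even and odd entries of $\delta''$ are given by (4.6). ∎

**(iii) Distinctness of the solutions**

**Theorem 3.** *Let $A$ and $\tilde A$ satisfy (P), have the same $f_0,f_1$, and give solutions bounded in the plane. Suppose that no index is a loop of one sector and a coloop of the other. If the fields $u,\psi$ of the two solutions agree at one time, then $\tilde A=Ag$ for an invertible $g$.*

Some such hypothesis is needed. The functions $F_1=(1+\theta\beta)E_1$ and $F_2=(\alpha+\theta)E_2$ give zero fields for all $\alpha,\beta$.

*Proof.* Consider the matrix pseudodifferential operator
$$
C=W^{-1}\tilde W=\sum_{r\ge0}C_r\partial^{-r}.
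$$
The two solutions have the same $B_2$, so (2.6) gives $C_y=[\partial^2,C]$. In terms of coefficients,
$$
C_{0,x}=0,\qquad C_{r,y}=2C_{r+1,x}+C_{r,xx}.
$$
The proof of Theorem 1 shows that every $C_r$ is bounded in the plane. If $C_{r,x}=0$, then $C_{r+1,x}=\frac12C_{r,y}$ is independent of $x$, and boundedness forces it to vanish. By induction all $C_r$ are constant.

Replacing $\partial$ by $z$, we get $\tilde W(z)=W(z)C(z)$. Taking the limit in any generic direction gives
$$
C(z)=W_\infty(z)^{-1}\tilde W_\infty(z). \tag{4.9}
$$
The body of $W_\infty(z)$ is a nonzero multiple of $\operatorname{diag}(P_0(z),P_1(z))$. Hence $C(z)$ is rational, and its only possible poles are the $\kappa_j$. By perturbing the polynomial $\pm(\kappa-\kappa_j)^2$, we can choose the direction so that a given index $j$ comes last or first.

If $j$ is a coloop of neither sector, put it last. Then $j\notin I_0\cup I_1$, so $W_\infty(\kappa_j)$ is invertible and $C$ is regular at $\kappa_j$.

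Otherwise, by hypothesis, $j$ is a loop of neither sector, and we put it first. Then $E_j$ and $\theta E_j$ are among the limiting columns for both $A$ and $\tilde A$. Hence $W_\infty(\kappa_j)=\tilde W_\infty(\kappa_j)=0$, while $W_\infty(z)/(z-\kappa_j)$ is invertible at $\kappa_j$. Again $C$ is regular at $\kappa_j$.

Since $C(z)$ is also finite at infinity, it is constant. Comparing leading coefficients shows that it is multiplication by the superfield $h/\tilde h$. Both $W_\infty(0)$ and $\tilde W_\infty(0)$ are invertible and map $1$ to $1$, so (4.9) gives $C=1$.

Thus $\tilde M=M$. The matrices $\Phi$ and $\tilde\Phi$ solve the same first order linear system in $x$, so $\tilde F=Fg$ with $g$ independent of $x$. The independence of the exponentials gives $\tilde A=Ag$. ∎

**(iv) The $N$ soliton solution**

Let $k=N$ and $n=2N$, and split the indices into $N$ pairs. Suppose that each $A^s$ has one column for each pair $e$, supported in $e$. Let $\mathcal P_s$ be the set of pairs for which this column has two nonzero entries. These are the line solitons of sector $s$. We assume that every pair belongs to $\mathcal P_0$, to $\mathcal P_1$ or to both. The hypothesis of Theorem 3 on loops and coloops then holds.

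**Theorem 4.** *Assume (P), and let $c$ be the number of $(e,e')\in\mathcal P_0\times\mathcal P_1$ such that $e$ and $e'$ interlace. The solutions with this body which are bounded in the plane have exactly $2N+2c$ fermionic parameters.*

*Such a solution is bounded in space-time if and only if $A$ is a direct sum of $N$ one soliton matrices, one for each pair. These solutions have exactly $2N$ fermionic parameters, and they are bounded in the higher times as well.*

*Proof.* Every relation among the rows of $A^s$ supported in a cyclic interval is a combination of those $\mathbf q_i$ for which $[i,f_s(i)]$ lies in that interval. Indeed, these relations are in triangular form, and there is one for each row outside the basis $S$. So the vanishing of the forms (4.8) is equivalent to the following condition: $\mathbf q\,\delta A\,\mathbf x=0$ whenever the supports of the relation $\mathbf q$ and of $A^{s'}\mathbf x$ lie in complementary cyclic intervals.

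In the present case each pair $e$ carries one column and one relation in each sector. Both have support $e$ if $e\in\mathcal P_s$. Otherwise each is supported at one point of $e$. Pairing the relation of $e$ in sector $s$ with the column of $e'$ in sector $s'$, as in (4.8), gives coordinates on $\delta A$. Different pairs are disjoint, so the linear equations simply set some of these coordinates to zero. A coordinate stays free exactly when the two supports cannot be separated by a cyclic interval.

Let $s\ne s'$. If $e=e'$, one of the supports is all of $e$, so the supports meet. This gives $2N$ free coordinates. If $e\ne e'$, separation fails only when both supports have two points and they interlace. This gives $2c$ more. Hence $d_{\rm odd}=2N+2c$.

Now suppose that the solution is bounded in space-time. Normalize $A$ on one row of each pair and sector, and divide it into blocks labelled by pairs. The off-diagonal blocks are nilpotent. Assume that they all lie in $\mathfrak n^\nu$.

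For $e\ne e'$, there is a set $K$ with at most three changes which contains $e$ and misses $e'$. By Theorem 1 it has constant rank. Choose $S$ to contain the two normalized rows of $e$. Any other row of $e$ is a combination of rows in $S$, and the coefficients of the rows from other pairs are nilpotent. In the columns of $e'$, the normalized rows of $e$ vanish and the other rows of $S$ lie in $\mathfrak n^\nu$. The block $(e,e')$ therefore lies in $\mathfrak n^{\nu+1}$. By induction all off-diagonal blocks vanish.

For a direct sum, a set $K$ has constant rank if and only if each $K\cap e$ has constant rank in its own summand. For every $m\geq2$, the condition of Theorem 1 then says only that each summand gives a solution bounded in the plane. By the case $N=1$ of the count above, each such summand has two fermionic parameters. ∎

The bodies considered in [1] have every pair in both sectors. For these, Theorem 4 shows that the solutions bounded in space-time are exactly the direct sums of $N$ copies of (3.1), with independent matrices $G_e$ whose signs are fixed by (P). They have $2N$ even and $2N$ odd parameters, against $N$ and $N$ in [1].

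The number $c$ can be quadratic in $N$. Suppose that the $\kappa_j$ are positive and that no two pairs of the same $\mathcal P_s$ interlace. The relative order of indices chosen from two columns then depends on at most one of the two choices. So the sign of a minor is a product of signs attached to single entries, and (P) can be met by adjusting those signs. Two nested families, with every pair of one interlacing every pair of the other, give $c=\lfloor N^2/4\rfloor$.

## 5 Conclusion

We have classified the bounded Wronskian solitons of the $N=2$ superKP hierarchy without the reduction $u_0=Du_{-1}$. The body of such a solution consists of two KP soliton webs. The solution is bounded in the plane exactly when all cyclic intervals have constant rank, and its fermionic parameters are counted by the mixed inversions (4.5) of the two webs. Boundedness in further times imposes the same rank condition on sets with more changes. For $N$ line solitons, $2N$ fermionic parameters are compatible with boundedness for all time. Each interlacing pair supplies two more, which in the simplest case give the localized fermions (3.3) and (3.4).

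The classification concerns the solutions (2.1), with distinct nonzero real wave numbers. Genericity of the wave numbers is used only for the necessity of (P), through [5]. We have not derived a Hirota bilinear form for the unreduced system, and the proofs do not require one.

## References

[1] S. Ghosh and D. Sarma, *Bilinearization of supersymmetric KP hierarchies associated with non-trivial flows*, arXiv:nlin/0107019.

[2] R. Hirota, *The Direct Method in Soliton Theory*, Cambridge University Press (2004).

[3] G. Biondini and S. Chakravarty, J. Math. Phys. **47** (2006) 033514; S. Chakravarty and Y. Kodama, J. Phys. A **41** (2008) 275209.

[4] Y. Kodama and L. Williams, Invent. Math. **198** (2014) 637, arXiv:1106.0023.

[5] Y. Kodama and L. Williams, Adv. Math. **244** (2013) 979, arXiv:1204.6446.

[6] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

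[7] A. Knutson, T. Lam and D. Speyer, Compositio Math. **149** (2013) 1710, arXiv:1111.3660.

[8] J.-H. Chang, *Soliton interaction in the modified Kadomtsev–Petviashvili-(II) equation*, arXiv:1705.04827.

[9] A. Dimakis and F. Müller-Hoissen, *Matrix KP: tropical limit and Yang–Baxter maps*, arXiv:1708.05694.

[10] S. Ghosh and D. Sarma, arXiv:nlin/0202032; J. Nonlinear Math. Phys. **10** (2003) 526.

[11] M. X. Zhang, Q. P. Liu, Y. L. Shen and K. Wu, Sci. China Ser. A **52** (2009) 1973; H. Mao and Q. P. Liu, arXiv:1705.03997.

[12] L. Delisle, arXiv:1509.03137 and arXiv:2306.05220; L. Delisle and A. Jaouadi, arXiv:2609.14372.

[13] K. Ueno, H. Yamada and K. Ikeda, Commun. Math. Phys. **124** (1989) 57.

[14] Q. P. Liu and M. Mañas, *Darboux transformations for super-symmetric KP hierarchies*, arXiv:solv-int/9909016.

[15] M. Boiti, J. Leon, L. Martina and F. Pempinelli, Phys. Lett. A **132** (1988) 432; A. S. Fokas and P. M. Santini, Physica D **44** (1990) 99.
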